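\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\mf}{\mathfrak}\newcommand{\ot}{\otimes}\newcommand{\ts}{\tilde\sigma}
\newcommand{\tw}[1]{{}^{\sigma}\!#1}\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\G}{\mathsf G}\newcommand{\pp}{\mathsf p}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rot}{rot}\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\id}{id}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Cyclotomic KZ monodromy for arbitrary automorphisms]{A Kohno--Drinfeld theorem for cyclotomic KZ connections: arbitrary automorphisms and roots of unity}
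\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the monodromy of the cyclotomic Knizhnik--Zamolodchikov connection for every finite order automorphism of a simple Lie algebra, inner or outer. For a formal or irrational parameter it is given by $R$-matrices and a twisted cyclic shift, acting on the kernel of twisted Shapovalov elements. This description fails at every nonzero rational parameter. A change of lattice corrects it, and yields the monodromy at all roots of unity outside a finite set depending only on the Lie algebra. On that set we obtain the composition factors.
\end{abstract}
\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

The Kohno--Drinfeld theorem \cite{Ko,Dr} expresses the monodromy of the Knizhnik--Zamolodchikov (KZ) system of a simple Lie algebra $\mf g$ through the $R$-matrix of $U_q(\mf g)$. The cyclotomic KZ system \cite{EE,En} depends on a finite order automorphism $\sigma$ of $\mf g$, a $\sigma$-equivariant $\mf g$-module $V$, a module $W$ over $\mf k=\mf g^\sigma$, and a parameter $k$. Its monodromy is a representation of the type B braid group $B_n^1$ in $W\ot V^{\ot n}$. Enriquez \cite[Introduction]{En} raised the problem of extending the Kohno--Drinfeld theorem to it.

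Two families of automorphisms have been treated, both for a formal parameter. Brochier \cite{Br} gave an explicit formula when $\mf k$ is a Cartan subalgebra. De Commer, Neshveyev, Tuset and Yamashita \cite{DNTY} treated involutions by means of quantum symmetric pairs. Both proofs use a subalgebra of the quantum group which quantizes $U(\mf k)$, together with cohomological rigidity. We use neither, and we remove the restriction on $\sigma$.

Let $L_\lambda$ be the simple finite dimensional $\mf k$-module of highest weight $\lambda$, let $\rho_0$ be the half sum of the positive roots of $\mf k$, and put $q=e^{\pi\sqrt{-1}k}$.

\begin{thm}
Let $\sigma$ be any automorphism of finite order, and consider the monodromy on $\Hom_{\mf k}(L_\nu,L_\lambda\ot V^{\ot n})$.
\begin{enumerate}[(a)]
\item If $k$ is formal or $k\in\C\setminus\Q$, then for a suitable Borel subalgebra it is given by
\begin{equation}\label{eq:rep}
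b_i\mapsto (i,i+1)R^{i,i+1},\qquad
\tau\mapsto (R^{1,2})^{-1}\cdots(R^{1,n})^{-1}\,(\ts q^{\lambda+\nu+2\rho_0})^{(1)}
\end{equation}
on the vectors of weight $\nu-\lambda$ in $V_q^{\ot n}$ killed by certain elements $\theta_{\beta,\lambda}$, one for each simple root $\beta$ of $\mf k$.
\item Statement (a) fails for every $k\in\Q^\times$. However, there is an integer $d\geq1$ depending only on $\mf g$ such that, if $q^{2d}\neq1$, the monodromy is the specialization of \eqref{eq:rep} on another, algebraically defined, lattice.
\item For every $k\in\C$, the character of the monodromy is an explicit alternating sum of characters of the representations \eqref{eq:rep}.
\end{enumerate}
\end{thm}

Precise statements are in Section~\ref{sec:state}. We do not compute $d$, and for $q^{2d}=1$ we determine the monodromy only up to semisimplification.

The proof has three steps.
\begin{enumerate}
\item We replace $L_\lambda$ by a dual Verma module. A vector of a $U_q(\mf g)$-module $X$ can be encoded by an intertwiner $V_{\mu+\gamma}\to V_\mu\ot X$ with $\mu$ large. Absorbing $V_\mu$ into the module at the origin gives a map $\Theta$ from $X$ to the solutions of the KZ system. The octagon relation shows that $\Theta$ turns the twisted cyclic shift into the rotation around the origin.
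\item We locate the poles of $\Theta^{\pm1}$. The morphisms of dual Verma modules which cut out $L_\lambda$ are then carried by $\Theta$ to the $\theta_{\beta,\lambda}$.
\item The solutions form a vector bundle over the space of pairs $(k,\lambda)$. It is determined by its behavior in codimension one, and this gives access to rational $k$.
\end{enumerate}

Representing the fiber functor by intertwiners between large modules is an idea of Kazhdan and Lusztig \cite{KL}, and the normalizations of Section~\ref{sec:drinfeld} follow Neshveyev and Tuset \cite{NT}. Etingof and Geer \cite{EG} used Verma modules at the origin to compute the formal monodromy of trigonometric KZ equations. For inner $\sigma$, the $\theta_{\beta,\lambda}$ play the role of the Shapovalov elements in Mudrov's pseudo-parabolic modules \cite{Mu}.

\subsection{Notation}
Normalize the invariant form of $\mf g$ so that short roots have square length $2$, and let $t\in S^2(\mf g)$ be its inverse. Assume $\sigma^N=\id$, and let $t_{\mf k}$ be the component of $t$ in $S^2(\mf k)$. Choose $\sigma$-stable Cartan and Borel subalgebras $\mf h\subset\mf b=\mf h\oplus\mf n$ \cite[Chap.~8]{Ka}. Then $\mf h_0=\mf h^\sigma$ and $\mf h_0\oplus\mf n^\sigma$ are Cartan and Borel subalgebras of the reductive algebra $\mf k$. Let $\Sigma$ be its set of simple roots. Its Casimir element $C$ has the value $C(\lambda)=(\lambda,\lambda+2\rho_0)$ in highest weight $\lambda$.

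The symbols $P,P_+,Q_+,\rho,\alpha_j,e_j,f_j$ refer to $\mf g$, and $\sigma(e_j)=\zeta_je_{\sigma(j)}$. The restriction of $\gamma\in\mf h^*$ to $\mf h_0$ is identified with $\bar\gamma=\frac1N\sum_l\sigma^l\gamma$. Weight spaces are denoted by $X[\gamma]$ for $\mf h$ and by $X\wt\xi=\bigoplus_{\bar\gamma=\xi}X[\gamma]$ for $\mf h_0$. A nonzero element of $Q_+$ has nonzero restriction.

Put $\hbar=\pi\sqrt{-1}k$ and $q^x=e^{\hbar x}$. The operator $q^\xi$ acts in weight $\gamma$ by $q^{(\xi,\gamma)}$. The coproduct of $U_q=U_q(\mf g)$ is
\[
\Delta(e_j)=e_j\ot1+q^{\alpha_j}\ot e_j,\qquad \Delta(f_j)=f_j\ot q^{-\alpha_j}+1\ot f_j .
\]
Throughout, $x$ and $y$ in an expression $x\ot y$ have weights $\gamma_1$ and $\gamma_2$. Then $R(x\ot y)$ is $q^{(\gamma_1,\gamma_2)}x\ot y$ plus terms in which $x$ is lowered and $y$ is raised. The automorphism $\sigma$ acts on $U_q$ by the same formulas as on $\mf g$, and preserves $\Delta$ and $R$.

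We write $V_\mu$ for the simple module with highest weight vector $v_\mu$, classical or quantum. Its \emph{Weyl lattice} is the $\C[q^{\pm1}]$-module generated from $v_\mu$ by divided powers. Its \emph{dual Weyl lattice} is the dual of the latter for the Shapovalov form.

Finally, $V$ is a finite dimensional $\mf g$-module with an invertible operator $\ts$ such that $\ts u=\sigma(u)\ts$ for $u\in\mf g$. We denote by $V_q$ the analogous $U_q$-module having the same space of highest weight vectors, with the same action of $\ts$ on it. The generators of $B_n^1$ are $b_1,\dots,b_{n-1}\in B_n$ and $\tau$, with $\tau b_1\tau b_1=b_1\tau b_1\tau$ and $\tau b_i=b_i\tau$ for $i>1$.

\section{Statement of the results}\label{sec:state}

\subsection{Algebraic representations attached to $(\mf g,\sigma)$}
In this subsection $k$ is irrational or is a variable. For $\lambda\in\mf h_0^*$ put
\[
K_\lambda(x\ot y)=q^{(\bar\gamma_1,\,2\lambda+2\rho_0+\bar\gamma_1+\bar\gamma_2)}\,\ts x\ot y,
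\qquad \rot_\lambda=\mathrm{flip}\circ K_\lambda .
\]
Formulas \eqref{eq:rep} define a representation $\varrho_{\lambda,\nu}$ of $B_n^1$ in $V_q^{\ot n}\wt{\nu-\lambda}$. Indeed, with $g=\ts q^{\lambda+\nu+2\rho_0}$, the operator $g\ot g$ commutes with $R$, and $b_{n-1}\cdots b_1\tau$ acts by the cyclic shift
\[
\rot_\lambda:\ x_1\ot\dots\ot x_n\longmapsto x_2\ot\dots\ot x_n\ot gx_1 .
\]

Define $a(\gamma)\in\mf h^*$ by $\overline{a(\gamma)}=0$ and $(1-\sigma)a(\gamma)=\sigma\gamma-\bar\gamma$. Thus $a=0$ if $\sigma$ is inner. The elements $e_jq^{a(\alpha_j)}$ generate the algebra $\tilde U=\bigoplus_\alpha U_q(\mf n)[\alpha]\,q^{a(\alpha)}$.

\begin{prop}\label{prop:theta}
Let $\beta\in\Sigma$ and $m=\lambda(\beta^\vee)+1\in\Z_{>0}$. The solutions $\theta\in\tilde U\wt{m\beta}$ of
\begin{equation}\label{eq:theta}
\Delta^{op}(\theta)K_\lambda=K_{\lambda-m\beta}\,\Delta(\theta)
\end{equation}
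form a line.
\end{prop}

Equation \eqref{eq:theta} is a finite linear system, see \eqref{eq:conj}. We call a nonzero solution a \emph{twisted Shapovalov element} and denote it by $\theta_{\beta,\lambda}$. If $\sigma$ is inner and $\beta=\alpha_j$, it is $e_j^m$. For the diagram involution of $\mf{sl}_3$ and $\lambda=0$, it is $e_1q^{(\alpha_2-\alpha_1)/4}+e_2q^{(\alpha_1-\alpha_2)/4}$. For $\lambda,\nu$ dominant integral with respect to $\mf k$, set
\[
S_{\lambda,\nu}=\{u\in V_q^{\ot n}\wt{\nu-\lambda}\mid \theta_{\beta,\lambda}u=0\text{ for all }\beta\in\Sigma\}.
\]
By \eqref{eq:theta} this is a subrepresentation of $\varrho_{\lambda,\nu}$.

\subsection{The cyclotomic KZ connection}
Let $\zeta=e^{2\pi\sqrt{-1}/N}$ and $t_l=(\id\ot\sigma^l)(t)$. For a function $H$ with values in $W\ot V^{\ot n}$, the system is
\begin{equation}\label{eq:KZ}
\frac{\partial H}{\partial z_i}=k\Bigl(\frac{N(t_{\mf k}^{0,i}+\frac12C^{i})}{z_i}+\sum_{j\neq i}\sum_{l\in\Z/N\Z}\frac{t_l^{i,j}}{z_i-\zeta^lz_j}\Bigr)H .
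\end{equation}
Take a base point with $0<z_1<\dots<z_n$. The generator $b_i$ acts by transport along the positive half turn of $z_i,z_{i+1}$, followed by $(i,i+1)$. The generator $\tau$ acts by transport along the arc from $z_1$ to $\zeta z_1$, followed by $\ts^{(1)}$. These operators commute with $\mf k$. For $W=L_\lambda$ the monodromy is therefore $\bigoplus_\nu L_\nu\ot \mathrm{KZ}_{\lambda,\nu}$, where $\mathrm{KZ}_{\lambda,\nu}$ is a representation in $\Hom_{\mf k}(L_\nu,L_\lambda\ot V^{\ot n})$.

\subsection{Equivalence of representations}
A \emph{wall} is a hypersurface of $\C\times\mf h_0^*$ with equation
\[
k\bigl((\lambda,\delta)+r\bigr)=r',\qquad \delta\in \bar Q_+\setminus\{0\},\quad r\in\Q,\quad r'\in\Q_{>0}.
\]
A point $(k,\lambda)$ is \emph{admissible} if $k\notin\Q^\times$ and it lies on no wall.

\begin{thm}\label{thm:main}
\begin{enumerate}[(a)]
\item The representations $\mathrm{KZ}_{\lambda,\nu}$ and $S_{\lambda,\nu}$ are isomorphic over $\C[[\hbar]]$, for every choice of $\mf b$.
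\item They are isomorphic over $\C$ if $k\notin\Q$ and $(k,\lambda)$ is admissible.
\item For every $k\notin\Q$ and every simple $W$, some choice of $\mf b$ makes $(k,\lambda)$ admissible. If $\lambda\in\Q\bar P$, for instance if $\mf k$ is semisimple, every choice does.
\end{enumerate}
\end{thm}

Non-semisimple modules $W$ are covered by Remark~\ref{rmk:W}. If $\mf k=\mf h$, then $\Sigma$ is empty, $\rho_0=0$, and (a) is the theorem of \cite{Br}, up to conventions.

\subsection{Roots of unity}
Fix $\xi\in\bar P$, and work over the field of meromorphic functions of $(k,\eta)\in\C\times\mf h_0^*$.

\begin{prop}\label{prop:A}
Up to a scalar, there is a unique automorphism $\mathcal A$ of the functor $X\mapsto X\wt\xi$ on finite dimensional $U_q$-modules such that $\rot_\eta\mathcal A=\mathcal A\,R^{-1}\rot_\eta R$ on every $(X\ot Y)\wt\xi$.
\end{prop}

These conditions are linear, so $\mathcal A$ can be chosen rational in the functions $q^r$ and $q^{(\eta,\gamma)}$, where $r\in\Q$ and $\gamma\in P$.

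Let $k_0\in\Q^\times$ and $\xi=\nu-\lambda$. Trivialize $V_q$ by a basis of its Weyl lattice if $k_0>0$, and of its dual Weyl lattice if $k_0<0$. Let $\mathcal L$ be the module of meromorphic germs $u(k,\eta)$ at $(k_0,\lambda)$, with values in $V_q^{\ot n}\wt\xi$, such that
\begin{center}
$u$ has poles only along walls, and $\mathcal A^{-1}u$ has no pole along any wall.
\end{center}
No wall contains the line $\eta=\lambda$, so elements of $\mathcal L$ can be restricted to it. Let $\mathcal S$ be the module of those restrictions which are killed by all the $\theta_{\beta,\lambda}$.

\begin{thm}\label{thm:root}
There is an integer $d\geq1$, depending only on $\mf g$, with the following property. If $k_0\in\Q\setminus\frac1d\Z$, then $\mathcal S$ is stable under \eqref{eq:rep}, and $\mathrm{KZ}_{\lambda,\nu}$ at $k=k_0$ is isomorphic to $\mathcal S/(k-k_0)\mathcal S$.
\end{thm}

Proposition~\ref{prop:counter} shows that the change of lattice cannot be omitted. For characters no hypothesis is needed.

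\begin{thm}\label{thm:char}
For any $k\in\C$, define $\varrho_{\lambda,\nu}$ by specializing Weyl lattices. Then for all $b\in B_n^1$,
\[
\tr\bigl(b\mid \mathrm{KZ}_{\lambda,\nu}\bigr)=\sum_{w}\det(w)\,\tr\varrho_{w(\lambda+\rho_0)-\rho_0,\;\nu}(b),
\]
where $w$ runs over the Weyl group of $\mf k$.
\end{thm}

\section{Drinfeld's functor for a complex parameter}\label{sec:drinfeld}

We need a version of Drinfeld's equivalence which commutes with $\sigma$ and whose poles in $k$ are under control.

An \emph{object} is a finite sum of tensor products of the $V_\mu$. It has a classical realization $X$ and a quantum one $X_q$. Let $\mathcal C$ be the category of objects and $U_q$-morphisms, with braiding $c=\mathrm{flip}\circ R$. Let $\mathcal D$ be the category of objects and $\mf g$-morphisms, with the KZ associator and the braiding $\mathrm{flip}\circ q^t$.

Replacing each $V_\mu$ by $V_{\sigma\mu}$ gives an object $\tw X$. In either realization, the maps $uv_\mu\mapsto\sigma(u)v_{\sigma\mu}$ give a bijection $\ts:X\to\tw X$, and we set $\tw f=\ts f\ts^{-1}$ for a morphism $f$. The operator on $V$ denoted earlier by $\ts$ is this bijection followed by a constant morphism $\tw V\to V$.

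Let $\iota:V_{\mu+\mu'}\to V_\mu\ot V_{\mu'}$ and $p:V_\mu\ot V_{\mu'}\to V_{\mu+\mu'}$ be the morphisms preserving highest weight vectors. Let $w_\mu\in V_\mu^*$ be a lowest weight vector. The following standard facts come from the presentation of $V_\mu$ by generators and relations (cf.\ \cite[23.3.10]{Lu}). They hold if $q=1$ or $q$ is not a root of unity, for $\mu$ sufficiently dominant with respect to $X$.
\begin{enumerate}[(F1)]
\item For $x\in X_q[\gamma]$ there is a unique morphism $\phi_x^\mu:V_{\mu+\gamma}\to V_\mu\ot X$ such that $v_\mu$ has coefficient $x$ in $\phi_x^\mu(v_{\mu+\gamma})$. We call $x$ its leading coefficient.
\item For $\varphi\in X_q[\gamma]^*$ there is a unique morphism $h_\varphi:X\ot V_\mu\to V_{\gamma+\mu}$ with $h_\varphi(x\ot v_\mu)=\varphi(x)v_{\gamma+\mu}$ for $x\in X_q[\gamma]$.
\item Every $x\in X_q[\gamma]$ is the image of $w_\mu\ot v_{\mu+\gamma}$ under a morphism.
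\end{enumerate}
Comparing leading coefficients gives
\begin{equation}\label{eq:stab}
\phi_x^{\mu'+\mu}=(p\ot1)(1\ot\phi_x^\mu)\,\iota .
\end{equation}
Call a morphism of $\mathcal C$ \emph{regular} if its entries, in bases of the Weyl lattices, are rational in $q$ and their poles in $\C^\times$ are roots of unity other than $1$. For constant $x$ and $\varphi$, the morphisms $\phi_x^\mu$ and $h_\varphi$ are regular.

\begin{prop}\label{prop:G}
There is a braided tensor functor $\G:\mathcal C\to\mathcal D$, meromorphic in $k\in\C$ and equal to the identity on objects, such that $\G(\iota)=\iota$, $\G(p)=p$ and $\G(\tw f)=\tw{\G(f)}$. If $f$ is regular, the poles of $\G(f)$ lie in $\frac1m\Z\setminus\{0\}$ for some $m=m(f)$. The functor does not depend on $\sigma$.
\end{prop}

\begin{proof}
Drinfeld's theorem \cite{Dr} provides a braided tensor functor $\G$ over $\C[[\hbar]]$ which is the identity modulo $\hbar$. We are free to rescale each $V_\mu$ by an element of $1+\hbar\C[[\hbar]]$. The associator fixes products of highest weight vectors, and both braidings multiply them by $q^{(\mu,\mu')}$. Hence the scalars $\G(\iota)/\iota$ form a symmetric $2$-cocycle on the free commutative monoid $P_+$. It is a coboundary, so we may assume $\G(\iota)=\iota$. Define
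\[
s_j:V_{2\rho-\alpha_j}\to V_\rho\ot V_\rho,\qquad
v_{2\rho-\alpha_j}\mapsto v_\rho\ot f_jv_\rho-q^{(\rho,\alpha_j)}f_jv_\rho\ot v_\rho .
\]
After rescaling by a character of $P$, we also have $\G(s_j)=s_j|_{q=1}$. Then $\G$ sends the left inverses of $\iota$ and $s_j$ to their classical counterparts.

Call a \emph{word} any composite of tensor products of identities and of these four kinds of morphisms. Its image under $\G$ is a product of constant matrices and associators. An associator is meromorphic in $k$, with poles only where two eigenvalues of some $kt$ differ by a nonzero integer. Moreover $\tw{s_j}=\zeta_j^{-1}s_{\sigma(j)}$ in both categories. So the assertions hold for words.

We claim that words span $\Hom(V_\mu\ot X,V_\mu\ot Y)$ if $q$ is not a root of unity and $\mu$ is large. By semisimplicity and transposition for the Shapovalov forms, it suffices to show that $\phi_x^\mu$ is a combination of words for $x\in V_\omega$ and $\mu$ large. For $x=v_\omega$ it equals $\iota$. For strictly dominant $\mu',\mu''$, composing $1\ot s_j\ot1$ with morphisms $\iota$ and $p$ gives a nonzero word $V_{\mu'+\mu''-\alpha_j}\to V_{\mu'}\ot V_{\mu''}$. Substituting it for $\iota$ in \eqref{eq:stab} gives a nonzero multiple of $\phi^{\mu'+\mu}_{f_jx}$. The claim follows by induction.

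Now let $f$ be regular and $k_1\notin\Q$. By the claim, $1_{V_\mu}\ot f$ is a finite combination of words whose coefficients are rational in $q$ and regular at $k_1$. Hence $\G(f)$ is the Taylor series of a meromorphic function, regular at $k_1$, whose rational poles have bounded denominators. Also $\G(\tw f)=\tw{\G(f)}$. Since $k_1$ is arbitrary, there are no irrational poles.
\end{proof}

\section{The braided module category arising from KZ equations}

Let $\nabla_\lambda$ be the dual Verma module of $\mf k$, with highest weight vector $v_\lambda$. Put
\[
T_\lambda(X)=(\nabla_\lambda\ot X)^{\mf n^\sigma}.
\]
Taking the coefficient of $v_\lambda$ identifies $T_\lambda(X)\wt\nu$ with $X\wt{\nu-\lambda}$. In these coordinates the system \eqref{eq:KZ} on $T_\lambda(V^{\ot n})$ is polynomial in $(k,\lambda)$, so its monodromy is entire. We denote by $\pp:\nabla_{\lambda-\bar\mu}\ot V_\mu\to\nabla_\lambda$ the unique morphism preserving highest weight vectors.

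Below, $M$ is a $\mf k$-module $\nabla_\eta\ot Z$, where $\eta\in\lambda+\bar P$ and $Z$ is an object. On the weight spaces of $M\ot X\ot Y$, which are finite dimensional, consider
\[
H'(z)=k\Bigl(\frac{N(C^{01}-C^0)}{2z}+\sum_l\frac{t_l^{1,2}}{z-\zeta^l}\Bigr)H(z).
\]
Let $H_0\sim z^{kN(C^{01}-C^0)/2}$ and $H_1\sim(1-z^N)^{kt^{1,2}}$ be its solutions on $(0,1)$ normalized at $0$ and $1$. Set
\begin{gather*}
\Psi=H_1^{-1}H_0:(M\ot X)\ot Y\to M\ot(X\ot Y),\\
E_{M,X}=\ts^{(1)}q^{C^{01}-C^0}:M\ot X\to M\ot\tw X .
\end{gather*}
The operators $\Psi^{\pm1}$ are meromorphic in $(k,\lambda)$. They are regular at $k=0$ and, for fixed $\lambda$, at all but countably many $k$.

\begin{thm}[{\cite[\S2.2]{En}}]\label{thm:En}
The maps $\Psi$ satisfy the mixed pentagon relation, so the modules $M$ form a right module category over $\mathcal D$. With associativity constraints omitted, the octagon relation
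\begin{equation}\label{eq:oct}
E_{M\ot Y,X}=c_{\tw X,Y}\,E_{M,X}\,c_{Y,X}
\end{equation}
holds. Let $F_n$ be the value at the base point of the solution of \eqref{eq:KZ} normalized in the zone $z_1\ll\dots\ll z_n$. Then $F_n$ carries the action $b_i\mapsto c$, $\tau\mapsto E_{M,V}$ on $(\cdots(M\ot V)\ot\cdots)\ot V$ to the monodromy.
\end{thm}

These identities are proved in \cite{En} for formal $k$, and extend by analytic continuation. Our $H_1$ differs from the one used there by $N^{kt^{1,2}}$, which cancels in all of them. Since $\Psi$ commutes with $C^0$, $C^{012}$ and $\ts\ot\ts$, we also have
\begin{equation}\label{eq:rib}
E_{M,X\ot Y}=E_{M,X}\,E_{M\ot X,Y}.
\end{equation}
From now on $\mathcal C$ acts on the modules $M$ through $\G$, which is usually omitted. We put
\[
\Rot_{M;X,Y}=c_{\tw X,Y}E_{M,X}:M\ot(X\ot Y)\to M\ot(Y\ot\tw X).
\]

Composing $F_n$ with associativity constraints gives an operator $F_n'$ on $M\ot(V^{\ot n})$. It is the value of a solution normalized in a zone where the $z_i$ collide away from $0$. The dependence on the overall scale separates, and the other residues in that zone are sums of operators $kt^{i,j}$, with eigenvalues in $k\Q$. Thus $(F_n')^{\pm1}$ is holomorphic at every $(k,\lambda)$ with $k\notin\Q^\times$.

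We shall use the following consequence of the Frobenius recursion.

\begin{lem}\label{lem:frob}
Let $zH'=(A+zB(z))H$ depend holomorphically on parameters, and let $H_0\sim z^A$ for generic parameters. Let $s$ be an eigenvector and $\varphi$ an eigencovector of $A$, holomorphic in the parameters, with eigenvalue $\epsilon$. Then $H_0s$ is holomorphic wherever $A$ has no eigenvalue in $\epsilon+\Z_{>0}$, and $\varphi H_0^{-1}$ is holomorphic wherever $A$ has no eigenvalue in $\epsilon-\Z_{>0}$. There they have leading terms $z^\epsilon s$ and $z^{-\epsilon}\varphi$.
\end{lem}

\begin{proof}
The $j$th coefficients of the two series are obtained from the previous ones by inverting $\epsilon+j-A$ and $A-\epsilon+j$ respectively.
\end{proof}

\section{The comparison map and the ABRR equation}\label{sec:Theta}

Identities in this section are proved at very general $(k,\lambda)$, and so hold as identities of meromorphic functions.

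\subsection{Construction}
On $v_\eta\ot v_\mu\ot v_{\mu'}$ the operator $t_l^{1,2}$ acts by $(\sigma^l\mu,\mu')$. Solving a scalar equation, we find that $\Psi$ acts on this vector by $q^{\ell(\mu,\mu')}$, where
\[
\ell(\gamma,\gamma')=\frac1{\pi\sqrt{-1}}\sum_{l=1}^{N-1}\log(1-\zeta^{-l})\,(\sigma^l\gamma-\gamma,\gamma').
\]
This form is $\sigma$-invariant, and vanishes if one argument is fixed by $\sigma$.

The $\sigma$-invariant form $D(\gamma,\gamma')=(a(\gamma),\gamma')-\ell(\gamma,\gamma')$ is symmetric. Indeed, if $\sigma\gamma=s\gamma$ with $s\ne1$, then
\begin{align*}
\ell(\gamma,\gamma')-\ell(\gamma',\gamma)&=\sum_{l=1}^{N-1}\Bigl(1-\frac{2l}N\Bigr)s^l\,(\gamma,\gamma')\\
&=\frac{1+s}{1-s}(\gamma,\gamma')=(a(\gamma),\gamma')-(\gamma,a(\gamma')).
\end{align*}

For a morphism $\phi:V_{\mu+\gamma}\to V_\mu\ot X$ put
\[
[\phi]=(\pp\ot1)\,\Psi^{-1}\bigl(v_{\lambda-\bar\mu}\ot\G(\phi)v_{\mu+\gamma}\bigr)\in T_\lambda(X)\wt{\lambda+\bar\gamma}.
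\]
Define $\Theta=\Theta_\lambda:X_q\to T_\lambda(X)$ by
\begin{equation}\label{eq:def}
\Theta(x)=q^{\ell(\mu,\gamma)-D(\gamma,\gamma)/2}\,[\phi_x^\mu],\qquad x\in X_q[\gamma],\quad \mu\text{ large}.
\end{equation}
This does not depend on $\mu$. To see it, compute $[\phi_x^{\mu'+\mu}]$ from \eqref{eq:stab}, attaching $V_{\mu'}$ to the dual Verma module by the mixed pentagon relation. Rebracketing the initial vector gives a factor $q^{-\ell(\mu',\mu+\gamma)}$. Also $\pp(1\ot p)\Psi=q^{\ell(\mu',\mu)}\pp(\pp\ot1)$, since both sides agree on the highest weight vector. Hence $[\phi_x^{\mu'+\mu}]=q^{-\ell(\mu',\gamma)}[\phi_x^\mu]$, as required.

The map $\Theta$ is natural in $X\in\mathcal C$, because $\phi_{fx}^\mu=(1\ot f)\phi_x^\mu$. For $X=V_\omega$ we have $\Theta(v_\omega)=q^{-D(\omega,\omega)/2}v_\lambda\ot v_\omega$.

\subsection{The rotation}

\begin{prop}\label{prop:rot}
On $X_q\ot Y_q$ we have $\Rot_{\nabla_\lambda;X,Y}\circ\,\Theta=\Theta\circ\rot_\lambda$.
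\end{prop}

\begin{proof}
Let $\mu$ be a large multiple of $\rho$, so that $\sigma\mu=\mu$. Put $M=\nabla_{\lambda-2\mu}$ and $Z_i'=V_{\mu+\gamma_i}$, and let $Z_1,Z_2$ be two copies of $V_\mu$. Consider
\[
\Gamma_{x,y}=c_{Z_2,X}^{-1}(\phi_x^\mu\ot\phi_y^\mu):Z_1'\ot Z_2'\to Z_1\ot Z_2\ot X\ot Y .
\]
The non-diagonal terms of $R^{-1}$ lower the weight in $Z_2$, so they do not contribute to the coefficient of $v_\mu\ot v_\mu$. Therefore
\begin{equation}\label{eq:Gamma}
(p\ot1)\,\Gamma_{x,y}\,\iota=q^{-(\mu,\gamma_1)}\phi_{x\ot y}^{2\mu}.
\end{equation}
Using successively \eqref{eq:oct}, \eqref{eq:rib} and naturality, we get
\begin{align*}
\Rot_{M;Z_1,Z_2}&\Rot_{M\ot Z_1\ot Z_2;X,Y}\Gamma_{x,y}\\
&=c_{Z_1,Z_2}\,E_{M,Z_1}\,c_{\tw X,Z_2\ot Y}\,E_{M\ot Z_1,X}\,(\phi_x^\mu\ot\phi_y^\mu)\\
&=c_{Z_1,Y}^{-1}\,c_{Z_1\ot\tw X,Z_2\ot Y}\,E_{M,Z_1\ot X}\,(\phi_x^\mu\ot\phi_y^\mu)\\
&=\Gamma_{y,\ts x}\Rot_{M;Z_1',Z_2'}.
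\end{align*}
Evaluate this on the highest weight vector, and project $M\ot(V_\mu\ot V_\mu)$ to $\nabla_\lambda$ by $\pp(1\ot p)$. On highest weight vectors, $\Rot_{\nabla_\eta;V_{\mu_1},V_{\mu_2}}$ acts by $q$ to the power
\[
\ell(\sigma\mu_1-\mu_1,\mu_2)+(\sigma\mu_1,\mu_2)+C(\eta+\bar\mu_1)-C(\eta).
\]
The exponent for $(Z_1',Z_2')$ exceeds that for $(Z_1,Z_2)$ by $\epsilon+(\mu,\gamma_2-\gamma_1)$, where
\[
\epsilon=\ell(\sigma\gamma_1-\gamma_1,\gamma_2)+(\sigma\gamma_1,\gamma_2)+(\bar\gamma_1,2\lambda+2\rho_0+\bar\gamma_1).
\]
Together with \eqref{eq:Gamma}, this gives $\Rot[\phi^{2\mu}_{x\ot y}]=q^\epsilon[\phi^{2\mu}_{y\ot\ts x}]$. The normalization \eqref{eq:def} adds $D(\sigma\gamma_1-\gamma_1,\gamma_2)$ to $\epsilon$. Since $a(\sigma\gamma_1-\gamma_1)+\sigma\gamma_1=\bar\gamma_1$, the total is the exponent in $K_\lambda$.
\end{proof}

\subsection{The dynamical twist}
For very general $\lambda$, the module $\nabla_\lambda\ot X$ is a direct sum of simple modules $\nabla_\nu$, and $s\in T_\lambda(X)\wt\nu$ defines a morphism $\nabla_\nu\to\nabla_\lambda\ot X$. Thus $s*s'=\Psi(s\ot1)s'$ is an isomorphism
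\[
\bigoplus_\nu T_\lambda(X)\wt\nu\ot T_\nu(Y)\longrightarrow T_\lambda(X\ot Y).
\]
Order the weights $\nu$ by means of $\bar Q_+$.

\begin{lem}\label{lem:tri}
Modulo the summands with $\nu<\lambda+\bar\gamma_1$,
\[
\Theta_\lambda(x\ot y)\equiv q^{-(a(\gamma_1),\gamma_2)}\,\Theta_\lambda(x)*\Theta_{\lambda+\bar\gamma_1}(y).
\]
\end{lem}

\begin{proof}
Let $\mu=\sigma\mu$ be large and $\phi=(\phi_x^\mu\ot1)\phi_y^{\mu+\gamma_1}$. Decompose $\nabla_{\lambda-\mu}\ot V_{\mu+\gamma_1}$ into simple modules. The top summand contributes $[\phi_x^\mu]*[\phi_y^{\mu+\gamma_1}]$ to $[\phi]$, and the others have $\nu<\lambda+\bar\gamma_1$. The leading coefficient of $\phi$ is $x\ot y$ plus terms in which $x$ is lowered. By induction on $\bar\gamma_1$ those terms can be discarded. The formula now follows from \eqref{eq:def}, since $\ell+D=(a(\cdot),\cdot)$.
\end{proof}

If $y=v_\omega\in V_\omega$, the lower summands vanish for weight reasons. So for $x\in X_q[\gamma]$,
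\begin{equation}\label{eq:top}
\Psi(\Theta(x)\ot v_\omega)=q^{(a(\gamma),\omega)+D(\omega,\omega)/2}\,\Theta(x\ot v_\omega).
\end{equation}

\begin{prop}\label{prop:reg}
The map $\Theta$ is holomorphic and invertible at every admissible point.
\end{prop}

\begin{proof}
The images under $\G$ of regular morphisms are holomorphic for $k\notin\Q^\times$, and so is $H_1^{\pm1}$. Hence only $H_0$ needs attention.

Formula \eqref{eq:def} involves only the rows of $H_0^{-1}$ which extract the coefficient of $v_{\lambda-\bar\mu}\ot v_\mu$. They correspond to the eigenvalue $C(\lambda)$ of $C^{01}$. The other eigenvalues are $C(\lambda-\delta)$ with $\delta\in\bar Q_+$. The condition $\frac{kN}2(C(\lambda)-C(\lambda-\delta))\in\Z_{>0}$ defines a union of walls, so Lemma~\ref{lem:frob} applies.

For the inverse, take $\varphi\in X_q[\gamma]^*$, extended by zero to $X_q\wt{\bar\gamma}$, and take $\omega$ large. If $\gamma'\neq\gamma$ and $\bar\gamma'=\bar\gamma$, then $\gamma'+\omega$ is not a weight of $V_{\gamma+\omega}$. So naturality and \eqref{eq:top} give
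\begin{equation}\label{eq:inv}
\G(h_\varphi)\,\Psi(\Theta(x)\ot v_\omega)=q^{\mathrm{const}}\,\varphi(x)\,v_\lambda\ot v_{\gamma+\omega},\qquad x\in X_q\wt{\bar\gamma}.
\end{equation}
This defines a left inverse of $\Theta$, which is an inverse for dimension reasons. It involves only the columns $H_0(s\ot v_\omega)$ with $s\in T_\lambda(X)\wt\nu$, $\nu=\lambda+\bar\gamma$. They correspond to the eigenvalue $C(\nu)$, and the other eigenvalues on that weight space are $C(\nu+\delta)$ with $\delta\in\bar Q_+$. The condition $\frac{kN}2(C(\nu+\delta)-C(\nu))\in\Z_{>0}$ again defines a union of walls.
\end{proof}

Define an automorphism $J$ of $X_q\ot Y_q$ by $\Theta J(x\ot y)=\Theta(x)*\Theta(y)$. By Lemma~\ref{lem:tri} it is triangular with respect to $\bar\gamma_1$, with diagonal part $q^{(a(\gamma_1),\gamma_2)}$. Proposition~\ref{prop:rot}, applied to $(X,Y)$ and to $(X,V_0)$, gives a twisted form of the ABRR equation \cite{ABRR}:
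\[
R^{-1}K_\lambda J(x\ot y)=q^{C(\lambda+\bar\gamma_1)-C(\lambda)}J(\ts x\ot y).
\]
Iterating $N$ times, we obtain
\begin{equation}\label{eq:ABRR}
(R^{-1}K_\lambda)^NJ(x\ot y)=q^{N(C(\lambda+\bar\gamma_1)-C(\lambda))}J(x\ot y).
\end{equation}

\section{Twisted Shapovalov elements}

This section contains the proof of Proposition~\ref{prop:theta}.

\subsection{Existence}
The morphism $\nabla_\lambda\to\nabla_{\lambda-m\beta}$ dual to the inclusion of Verma modules induces a map $\partial_\beta:T_\lambda(X)\to T_{\lambda-m\beta}(X)$. In our coordinates it is $e_\beta^m$, where $e_\beta\in\mf k$ is a root vector. It commutes with $\Psi$, $\Rot$ and $F_n'$. Fix $\lambda$ and put
\begin{equation}\label{eq:vartheta}
\vartheta=\Theta_{\lambda-m\beta}^{-1}\,\partial_\beta\,\Theta_\lambda .
\end{equation}
This is a natural endomorphism of $X\mapsto X_q$, meromorphic in $k$. It is holomorphic and nonzero when $(k,\lambda)$ is admissible, because $(k,\lambda-m\beta)$ is then admissible too. By Proposition~\ref{prop:rot}, $\vartheta\rot_\lambda=\rot_{\lambda-m\beta}\vartheta$, which is \eqref{eq:theta}. We show that $\vartheta\in\tilde U$.

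Write $\vartheta=\sum_{\bar\alpha=m\beta}u_\alpha q^{a(\alpha)}$, where $u_\alpha$ is natural of weight $\alpha$. Applying $\partial_\beta$ to \eqref{eq:top} gives
\[
u_\alpha(x\ot v_\omega)=u_\alpha x\ot v_\omega .
\]
Elements of $U_q(\mf n)$ satisfy the same identity. For large $\mu$ there is a unique $u^\mu\in U_q(\mf n)[\alpha]$ with $u_\alpha w_\mu=u^\mu w_\mu$. Then $u_\alpha$ and $u^\mu$ agree on all vectors $w_\mu\ot v_\omega$. By (F3) they agree on any given vector once $\mu$ is large enough. Taking this vector to be some $w_{\mu_0}$ shows that $u^\mu$ is eventually constant. Thus $u_\alpha\in U_q(\mf n)[\alpha]$, and $\vartheta\in\tilde U\wt{m\beta}$.

For a finite linear system, having a nonzero solution is a closed condition. So solutions exist at non-admissible irrational $k$ as well.

\subsection{Uniqueness}
We adapt the classical proof that morphisms between two Verma modules are proportional. Let $\mathcal B=\bigoplus_{\xi\in\Q P}q^\xi\tilde U$. It is a bialgebra, graded by height, and it acts faithfully on the sum of all objects. If $u',u''\in\mathcal B$ have $\mf h_0$-weights $\delta',\delta''$ with sum $\delta$, then
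\begin{equation}\label{eq:conj}
K_{\lambda-\delta}(u'\ot u'')K_\lambda^{-1}=q^{(\delta',2\lambda+2\rho_0-\delta)}\,\sigma(u')q^{-\delta''}\ot u''q^{\delta'}.
\end{equation}
For arbitrary $\lambda$ and $u\in\tilde U\wt\delta$, put
\[
\mathcal N_\lambda(u)=K_{\lambda-\delta}\Delta(u)K_\lambda^{-1}-\Delta^{op}(u)\in\mathcal B\ot\mathcal B ,
\]
and let $\mathcal E(\lambda,\delta)$ be the kernel of $\mathcal N_\lambda$. We make two observations.

First, $\mathcal N_\lambda(u)$ has no component of height $0$ in the first factor. Indeed, for $u$ of weight $\alpha$, the corresponding components of $\Delta(u)$ and $\Delta^{op}(u)$ are $q^{\alpha+a(\alpha)}\ot u$ and $q^{a(\alpha)}\ot u$, and $\sigma(\alpha+a(\alpha))-\bar\alpha=a(\alpha)$.

Second, for given $\lambda$ only finitely many spaces $\mathcal E(\lambda,\delta)$ are nonzero. Applying the counit to the second factor of $\mathcal N_\lambda(u)=0$ gives $u=q^\epsilon\sigma(u)$, where $\epsilon=(\delta,2\lambda+2\rho_0-\delta)$. If $u\ne0$, then $q^{N\epsilon}=1$. So $\epsilon\in k^{-1}\Q$ for irrational $k$, and $\epsilon=0$ for variable $k$. Apply a $\Q$-linear projection $\C\to\Q$, chosen to kill $k^{-1}$ in the first case. Then $(\delta,\delta)$ equals a fixed linear function of $\delta$, which leaves finitely many lattice points.

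Suppose that $\theta_1,\theta_2\in\mathcal E(\lambda,\delta)$ are linearly independent. Like $U_q(\mf n)$, the algebra $\tilde U$ is a domain of polynomial growth. Hence there is a nontrivial relation $u_1\theta_1+u_2\theta_2=0$ with $u_i\in\tilde U\wt{\delta'}$. Choose one with $\delta'$ of minimal height. The $u_i$ are linearly independent, since $\tilde U$ is a domain. Applying $\mathcal N_\lambda$ to the relation gives
\[
\sum_i\mathcal N_{\lambda-\delta}(u_i)\,\Delta^{op}(\theta_i)=0 .
\]
Assume that the $\mathcal N_{\lambda-\delta}(u_i)$ are not both zero. Let $j>0$ be the least height occurring in their first factors, and let $Y_i$ be their components of that height. Then
\[
\sum_{i,\alpha}Y_i\,(q^{a(\alpha)}\ot\theta_{i,\alpha})=0,
\]
where $\theta_{i,\alpha}$ is the component of weight $\alpha$. Apply the linear bijection $u'\ot u''\mapsto u'q^{-a(\operatorname{wt}u'')}\ot u''$. We get $\sum_iY_i'(1\ot\theta_i)=0$, where $Y_i'$ is the image of $Y_i$. Expand the first factor in a basis, and the second along $\mathcal B=\bigoplus q^\xi\tilde U$. This produces a nontrivial relation whose height is smaller by $j$, a contradiction.

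Thus $\dim\mathcal E(\lambda-\delta,\delta')\geq2$, and the argument can be repeated indefinitely. Products of solutions are solutions, so infinitely many spaces $\mathcal E(\lambda,\cdot)$ are nonzero. This contradicts the second observation, and proves Proposition~\ref{prop:theta}. In particular, $\vartheta$ is a twisted Shapovalov element.

\section{Equivalence of representations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
\Xi=F_n'\,\Theta_\lambda:V_q^{\ot n}\wt{\nu-\lambda}\longrightarrow T_\lambda(V^{\ot n})\wt\nu .
\]
By naturality, $\Theta$ intertwines the actions of the $b_i$. By Proposition~\ref{prop:rot} for $X=V$ and $Y=V^{\ot n-1}$, it intertwines those of $b_{n-1}\cdots b_1\tau$. By Theorem~\ref{thm:En}, $\Xi$ therefore intertwines $\varrho_{\lambda,\nu}$ with the monodromy. It is holomorphic and invertible at admissible points, by Proposition~\ref{prop:reg}.

The module $L_\lambda$ is the joint kernel of the morphisms $\nabla_\lambda\to\nabla_{\lambda-m\beta}$ for $\beta\in\Sigma$. Hence $\mathrm{KZ}_{\lambda,\nu}$ is the joint kernel of the $\partial_\beta$, which is $\Xi(S_{\lambda,\nu})$ by \eqref{eq:vartheta}. This proves (b). Every point $(0,\lambda)$ is admissible, so Taylor expansion at $k=0$ proves (a).

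For (c), let $\chi\in\mf h_0^*$ be the character by which the center of $\mf k$ acts on $W$. For every choice of $\mf b\supset\mf h$ we have $\lambda-\chi\in\Q\bar P$. Choose a $\Q$-linear projection $\varpi:\C\to\Q$ with $\varpi(k)=0$, and define $\chi'\in\Q\bar P$ by $(\chi',\gamma)=\varpi(k(\chi,\gamma))$ for $\gamma\in\bar P$. For small $\epsilon>0$, the weight $\epsilon\rho-\chi'$ is regular and fixed by $\sigma$. It defines a $\sigma$-stable Borel subalgebra for which $\chi'$ is antidominant. Applying $\varpi$ to the equation of a wall through $(k,\lambda)$ would give $r'=(\chi',\delta)\le0$, which is impossible. If $\lambda\in\Q\bar P$, then $\chi'=0$.
\end{proof}

\begin{rmk}\label{rmk:W}
Any finite dimensional $W$ is a sum of modules $L_\lambda\ot W'$, where $[\mf k,\mf k]$ acts trivially on $W'$ and the center $\mf z$ acts nilpotently. At an admissible point, $\Xi$ identifies the holomorphic families $S_{\lambda+\epsilon,\nu+\epsilon}$ and $\mathrm{KZ}_{\lambda+\epsilon,\nu+\epsilon}$, for $\epsilon$ near $0$ in $\mf z^*$. Now $W'$ is a module over the germs of functions of $\epsilon$, and monodromy commutes with this base change. So the monodromy for $L_\lambda\ot W'$ is obtained by tensoring the family $\bigoplus_\nu L_\nu\ot S_{\lambda+\epsilon,\nu+\epsilon}$ with $W'$ over that ring.
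\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Tensor the dual BGG resolution of $L_\lambda$ with $V^{\ot n}$, and take singular vectors of weight $\nu$. This is exact, since the Verma module of dominant highest weight $\nu$ is projective. The differentials commute with \eqref{eq:KZ} and with the $\ts^{(i)}$. The maps $\Xi$ then give the formula near $k=0$. Both sides are entire in $k$, because $R^{\pm1}$ preserves tensor products of Weyl lattices up to fractional powers of $q$.
\end{proof}

\section{Monodromy at roots of unity}

\subsection{The divisor $k=k_0$}
Trivialize all quantum modules by Weyl lattices if $k_0>0$, and by dual Weyl lattices if $k_0<0$. Call a meromorphic operator \emph{good} if neither it nor its inverse has a pole along $\{k_0\}\times\mf h_0^*$.

\begin{lem}\label{lem:good}
There is an integer $d$, depending only on $\mf g$, such that $\Xi=F_n'\Theta$ is good on every $V_{\mu_1}\ot\dots\ot V_{\mu_n}$ if $k_0\in\Q\setminus\frac1d\Z$.
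\end{lem}

\begin{proof}
For distinct $\xi,\xi'\in\bar P$, the function $C(\lambda+\xi)-C(\lambda+\xi')$ of $\lambda$ is not constant. Hence $H_0$ and $F_n$ are good, and the distinct eigenvalues in \eqref{eq:ABRR} stay distinct along $k=k_0$. The spectral projectors of $(R^{-1}K_\lambda)^N$ therefore have no pole there. By triangularity, $J(x\ot y)$ is a spectral component of $q^{(a(\gamma_1),\gamma_2)}x\ot y$. So $J$ is good. Now $\Xi$ is the composite of operators $J^{-1}$, of $\Theta\ot\dots\ot\Theta$ and of $F_n$. It is thus good as soon as $\Theta$ is good on each $V_{\mu_i}$.

For the fundamental modules, \eqref{eq:def} and \eqref{eq:inv} express $\Theta^{\pm1}$ through $H_0^{\pm1}$, finitely many $\G(f)$ with $f$ regular, and $H_1^{\pm1}$ on finitely many pairs of modules. The poles of the last two kinds of operators lie in a set $\frac1d\Z$ independent of $\sigma$ and $N$. This defines $d$.

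Assume that $\Theta$ is good on $V_\mu$ and $V_{\mu'}$. For fixed $z\in(0,1)$, the operator $H_1(z)\Theta$ is then good on $V_\mu\ot V_{\mu'}$, by the case $n=2$ above. The largest eigenvalue of $t$ on $V_\mu\ot V_{\mu'}$ is attained on $V_{\mu+\mu'}$. We apply Lemma~\ref{lem:frob} at the singular point $1$. If $k_0>0$, it shows that $H_1(z)\iota$ is holomorphic and injective at $k_0$. On the quantum side, $\iota$ is a split injection of Weyl lattices \cite[27.1.7, 27.3.2]{Lu}. The identity
\[
(H_1(z)\Theta)\,\iota=(H_1(z)\iota)\,\Theta
\]
shows that $\Theta$ is good on $V_{\mu+\mu'}$. If $k_0<0$, then $pH_1(z)^{-1}$ is holomorphic and surjective at $k_0$, and $p$ is surjective on dual Weyl lattices. We conclude in the same way from $(pH_1(z)^{-1})(H_1(z)\Theta)=\Theta\,p$.
\end{proof}

\subsection{The opposite Borel subalgebra}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
The quantum group of the opposite Borel subalgebra $\mf b^-$ is $(U_q,\Delta^{op},R^{2,1})$. The identity functor, with tensor structure $R$, is a braided equivalence from $\mathcal C$ to its category of modules, and commutes with $\sigma$. Normalize lowest weight vectors by applying divided powers to $v_\mu$ along a reduced word for the longest Weyl group element. In both realizations $\iota$ preserves these vectors, and $\ts$ permutes them up to the same constants. The tensor structure multiplies their products by $q^{(\mu,\mu')}$, which is removed by rescaling $V_\mu$ by $q^{-(\mu,\mu)/2}$. So $\G$ provides a functor for $\mf b^-$ with all the properties used in Section~\ref{sec:Theta}.

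That section now gives a natural map $\Theta^-:X_q\to T^-_{\eta+2\rho_0}(X)$, where $T^-$ is defined with $\mf b^-$. As $\rho_0$ is replaced by $-\rho_0$, it satisfies
\[
\Rot\circ\,\Theta^-=\Theta^-\circ R^{-1}\rot_\eta R .
\]

We identify $T_\eta(X)$ with $T^-_{\eta+2\rho_0}(X)$ by the classical dynamical Weyl group of $\mf k$ \cite{EV}. For large $\mf k$-dominant integral $\eta$, this restricts an intertwiner between Verma modules to their smallest Verma submodules, and conjugates by the longest element of the Weyl group of $\mf k$. The resulting operator is invertible, rational in $\eta$ and independent of $k$. By construction and Zariski density it commutes with $(U(\mf k)\ot\End X)^{\mf k}$, hence with the KZ system and $\Rot$. Then $\mathcal A=\Theta^{-1}\Theta^-$ has the required property.

For uniqueness, let $B$ be a natural endomorphism of $X\mapsto X\wt\xi$ commuting with $\rot_\eta$. It commutes with $c$, hence with $R^{-1}K_\eta$. If $\bar\gamma=\xi$, then by \eqref{eq:top} and \eqref{eq:ABRR} the vector $w_\mu\ot v_{\mu+\gamma}$ spans an eigenspace of $(R^{-1}K_\eta)^N$ in weight $\xi$. By (F3), $B$ acts on every $X_q[\gamma]$ by a scalar $B(\gamma)$. Commutation with $\rot_\eta$ gives $B(\gamma_1+\gamma_2)=B(\sigma\gamma_1+\gamma_2)$. Since $\sigma$ permutes a basis of $P$, the kernel of $P\to\bar P$ is $(1-\sigma)P$. So $B$ is a scalar.
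\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Rescaling $\mathcal A$ multiplies $\mathcal L$ by a product of powers of equations of walls. This does not change the isomorphism class of $\mathcal S$, so we take $\mathcal A=\Theta^{-1}\Theta^-$. Consider an irreducible germ of hypersurface at $(k_0,\lambda)$.

If it is not a wall, then $\Xi^{\pm1}$ has no pole along it. For $k=k_0$ this is Lemma~\ref{lem:good}. Any other such germ contains admissible points, by Baire's theorem.

If it is a wall, then it is not a wall for $\mf b^-$, because $\delta/r'$ changes sign. It also projects dominantly to $\mf h_0^*$. Hence $\Xi\mathcal A=F_n'\Theta^-$ and its inverse have no pole along it.

A meromorphic germ with no pole in codimension one is holomorphic. Thus $u\in\mathcal L$ if and only if $\Xi u$ is holomorphic. Restrict to $\eta=\lambda$ and use \eqref{eq:vartheta}. We find that $\Xi$ maps $\mathcal S$ isomorphically onto the module of holomorphic germs at $k_0$ with values in $\bigcap_\beta\ker\partial_\beta$. It intertwines \eqref{eq:rep} with the monodromy, and reduction modulo $k-k_0$ finishes the proof.
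\end{proof}

\subsection{Failure of the uncorrected formula}

\begin{prop}\label{prop:counter}
Let $\mf g=\mf{sl}_2$, $V=\C^2$, $\ts=\operatorname{diag}(1,-1)$ and $N=2$, so that $\mf k=\mf h$. For every $k\in\Q^\times$ there are $n,\lambda,\nu$ such that $\mathrm{KZ}_{\lambda,\nu}\not\cong\varrho_{\lambda,\nu}$ for both choices of $\mf b$.
\end{prop}

\begin{proof}
Let $e,f,h$ be the usual basis, acting diagonally, and let $e^i,f^i,h^i$ act in the $i$th factor.

Suppose first that $k\notin\Z$. Choose $n$ with $nk\in\Z$, and take $\lambda(h)=1-\frac1{2|k|}$ and $(\nu-\lambda)(h)=n-2$. Put $w_i=z_i^2$, and multiply $H$ by $\prod_iz_i^{\pm h^i/2}$, where $\pm$ is the sign of $k$. The connection form of \eqref{eq:KZ} becomes
\[
k\sum_{i<j}t^{i,j}\,d\log(w_i-w_j)+k\sum_j\bigl(\tfrac34-u_j\bigr)\,d\log w_j,
\]
with $u_j=f^je$ if $k>0$ and $u_j=fe^j$ if $k<0$. Restrict to a general line $w=(1,\dots,1)+s\,w^0$. The monodromy around $s=0$ is the full twist of $B_n$. The residue $k\sum t^{i,j}$ is a scalar $\epsilon$ on $\ker e$, and is $\epsilon+nk$ on $\operatorname{im}f$. In both cases the eigenspace with the smaller eigenvalue is preserved by the connection, so it gives solutions without logarithms. The other eigenspace does too, by Lemma~\ref{lem:frob}. Hence the full twist acts by a scalar.

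On the other hand, for either $\mf b$, the restriction of $\varrho_{\lambda,\nu}$ to $B_n$ is a character times the unreduced Burau representation with parameter $x=q^{-2}\neq1$. There the full twist acts by $x^n+(1-x)Z$, where every row of $Z$ is $(1,x,\dots,x^{n-1})$. This is not a scalar.

If $k\in\Z\setminus\{0\}$, take $n=2$, $\nu=\lambda$ and $2k\lambda(h)=1$. In the variable $z=z_1/z_2$ the system reads
\[
zH'=\bigl(\tfrac12h^1+\tfrac k2-2kz(e^1f^2+f^1e^2)+O(z^2)\bigr)H .
\]
The exponents differ by $1$ and the resonant entry is nonzero, so $\tau^2$ is not diagonalizable. But $q^2=1$, so $R$ and $\varrho_{\lambda,\nu}(\tau)$ are diagonal.
\end{proof}

\begin{thebibliography}{DNTY}
\bibitem[ABRR]{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy, Ph.~Roche, \emph{Universal solutions of quantum dynamical Yang--Baxter equations}, Lett. Math. Phys. 44 (1998).
\bibitem[Br]{Br} A.~Brochier, \emph{A Kohno--Drinfeld theorem for the monodromy of cyclotomic KZ connections}, Comm. Math. Phys. 311 (2012); arXiv:1011.4285.
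\bibitem[DNTY]{DNTY} K.~De Commer, S.~Neshveyev, L.~Tuset, M.~Yamashita, \emph{Comparison of quantizations of symmetric spaces: cyclotomic Knizhnik--Zamolodchikov equations and Letzter--Kolb coideals}, Forum Math. Pi 11 (2023); arXiv:2009.06018.
\bibitem[Dr]{Dr} V.~Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990); \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, ibid. 2 (1991).
\bibitem[En]{En} B.~Enriquez, \emph{Quasi-reflection algebras and cyclotomic associators}, Selecta Math. 13 (2007); arXiv:math/0408035.
\bibitem[EE]{EE} B.~Enriquez, P.~Etingof, \emph{Quantization of classical dynamical $r$-matrices with nonabelian base}, Comm. Math. Phys. 254 (2005).
\bibitem[EG]{EG} P.~Etingof, N.~Geer, \emph{Monodromy of trigonometric KZ equations}, Int. Math. Res. Not. (2007); arXiv:math/0611003.
\bibitem[EV]{EV} P.~Etingof, A.~Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. 167 (2002).
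\bibitem[Ka]{Ka} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Tensor structures arising from affine Lie algebras III, IV}, J. Amer. Math. Soc. 7 (1994).
\bibitem[Ko]{Ko} T.~Kohno, \emph{Monodromy representations of braid groups and Yang--Baxter equations}, Ann. Inst. Fourier 37 (1987).
\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Mu]{Mu} A.~Mudrov, \emph{Vector bundles on quantum conjugacy classes}, arXiv:2201.04568.
\bibitem[NT]{NT} S.~Neshveyev, L.~Tuset, \emph{Symmetric invariant cocycles on the duals of $q$-deformations}, Adv. Math. 227 (2011); arXiv:0902.2365.
\end{thebibliography}

\end{document}
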